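\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\fun[1]{\mathsf{#1}}
\newcommand\cat[1]{\mathbf{#1}}
\newcommand\gsm{\owedge}
\newcommand\cp[1]{\,{\scriptstyle\#}_{#1}\,}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Map{\mathrm{Map}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\Mon{\mathrm{Mon}}
\newcommand\ocat{\infty\cat{Cat}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}
\setlist{itemsep=0pt,topsep=1ex}

\title{The smash product of $k$-tuply monoidal theories}
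\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadzihasanovic showed that the tensor product of two planar monoidal theories can be read off the smash product of their nerves in diagrammatic sets. We extend this to all degrees of monoidality and to arbitrary presentations. Every $k$-tuply monoidal diagrammatic set presents a pro, a prob, or a prop, according as $k=1$, $k=2$, or $k\geq3$; every such theory is presented in this way; and smash products always present tensor products. In particular, the tensor product of any two props is realised by a smash product. We also prove an untruncated version for $\mathbb{E}_k$-monoidal $(\infty,\infty)$-categories, and show that smash products do not preserve coherent presentations.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An object can be a model of two monoidal theories in such a way that the operations of each are homomorphisms for the other. The theory of such objects is the \emph{tensor product} of the two. It was defined for operads by Boardman and Vogt \cite{BV73}, and for props by Hackney and Robertson \cite{HR15}. For instance, monoids and comonoids combine into bialgebras.

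Hadzihasanovic found a topological origin for this construction. A planar theory, or \emph{pro}, has a nerve in pointed diagrammatic sets, which are a combinatorial model of directed spaces. The main theorem of \cite{Had21}, Theorem 5.29, is a natural isomorphism
\begin{equation}\label{eq:old}
\fun{G}(\fun{N}T\gsm(\fun{N}S)^\circ)\simeq\fun{U}_3(T\otimes S)
\end{equation}
for pros $T$ and $S$. Here $\gsm$ is the smash product and $-^\circ$ reverses all orientations. The functor $\fun{G}$ is a realisation in Gray-categories, and $T\otimes S$ is a braided theory, or \emph{prob}, seen as a Gray-category through $\fun{U}_3$.

This theorem has three limitations. Its factors are nerves of planar theories, so any braidings that $T$ and $S$ possess must be restored afterwards by a pushout. It cannot be iterated, since the operations of a triple smash product are too high in dimension for $\fun{G}$. Finally, it says nothing about the cells above dimension 4. We address all three.

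Call a pointed diagrammatic set \emph{$k$-tuply monoidal} if its cells of dimension less than $k$ are trivial. Let a \emph{$k$-theory} be a pro if $k=1$, a prob if $k=2$, and a prop if $k\geq3$. We define a realisation $\fun{R}_k$ of $k$-tuply monoidal diagrammatic sets in $k$-theories, which agrees with those of \cite{Had21} for $k\leq2$. Write $Y^{\circ k}$ for $Y$ when $k$ is even and for $Y^\circ$ when $k$ is odd. Our main result, Theorem \ref{thm:main}, is a natural isomorphism
\begin{equation}\label{eq:new}
\fun{R}_{k+l}(X\gsm Y^{\circ k})\simeq\fun{R}_kX\otimes\fun{R}_lY
\end{equation}
for \emph{all} $k,l\geq1$, \emph{all} $k$-tuply monoidal $X$, and \emph{all} $l$-tuply monoidal $Y$. When $k+l\geq3$, the right-hand side is the Hackney--Robertson product. Moreover, $\fun{R}_k$ has a functorial section (Theorem \ref{thm:section}), so (\ref{eq:new}) computes the tensor product of any two theories. The isomorphism (\ref{eq:old}) is the case $k=l=1$, with $X$ and $Y$ nerves.

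\subsection*{The higher cells}

Both (\ref{eq:old}) and (\ref{eq:new}) truncate the smash product. In the standard theory of $(\infty,\infty)$-categories we can dispense with the truncation. Theorem \ref{thm:infty} states that
\[
\fun{B}^kA\gsm\fun{B}^l(A'^{\,\circ k})\simeq\fun{B}^{k+l}(A\boxtimes A')
\]
for every $\mathbb{E}_k$-monoidal $A$ and $\mathbb{E}_l$-monoidal $A'$. Here $\fun{B}$ is delooping, and $A\boxtimes A'$ classifies models of $A'$ in the higher category of models of $A$.

One might hope that the higher cells of a smash product are just enough to make its presentation of the tensor product coherent, provided that the factors are coherent. This was conjectured informally in \cite[Comment 6.9]{Had21}. Theorem \ref{thm:incoherent} shows that it fails, even for a theory with two generators and no equations.

\subsection*{Related work}

The idea of composing theories by smash products is Hadzihasanovic's \cite{Had17}. We use the constructions of \cite{Had21}, but not its main theorem. That article asserts, without proof, that nerves can be replaced by presentations in (\ref{eq:old}) [\S6.7, \emph{ibid.}]. It also predicts that $k$-tuply monoidal complexes present props for $k>2$, as suggested by the stabilisation hypothesis \cite{BD95}, but gives no realisation functor [Remark 6.16, \emph{ibid.}].

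The closest later result is due to Johnson-Freyd and Reutter \cite[Corollary 3.34]{JFR25}: pointed functors from the smash square of the walking monad to an $(\infty,3)$-category are bialgebras in its double loop category. Theorem \ref{thm:infty} extends this classification to arbitrary pairs of theories and to all $k$ and $l$.

That theorem rests on Campion's Gray product \cite{Cam23} and on Masuda's theorem that the directed circle commutes with smash products up to a duality \cite{Mas26}; see also Heine \cite{Hei25}. Masuda's tensor product of categorical spectra is its stable counterpart. For the relation between tensor products of symmetric monoidal $\infty$-categories and of $\infty$-operads, see \cite{BS23}. What we add to Masuda's commutation is its compatibility with the monoid structure on loops, from which the unstable statement follows formally.

\subsection*{Structure of the article}

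Section \ref{sec:complexes} collects the combinatorics that we need, and Section \ref{sec:theories} describes tensor products by their universal property. Section \ref{sec:realisation} constructs the functors $\fun{R}_k$. Section \ref{sec:smash} proves the main theorem and constructs the sections. Section \ref{sec:higher} treats the higher cells; its first half can be read independently of the rest. We write $f;g$ for the composite ``first $f$, then $g$''. Numbered references to \cite{Had21} are to the arXiv version of January 2021.

\subsection*{Outlook and open problems}

We do not prove an untruncated theorem \emph{inside} diagrammatic sets. Transporting Theorem \ref{thm:infty} would need a monoidal comparison with the standard models of higher categories, and we know of none. For the same reason, neither of Theorems \ref{thm:main} and \ref{thm:infty} is deduced from the other. It also remains to characterise the pairs of theories for which the smash product does preserve coherence.

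\section{Directed complexes}\label{sec:complexes}

\subsection{Molecules and their graphs}

\begin{dfn}[Shapes]
We follow \cite[Section 1.1]{Had21}. A \emph{regular directed complex} is a finite graded poset in which the elements covered by each $x$ are divided into \emph{input faces} $\Delta^-x$ and \emph{output faces} $\Delta^+x$, subject to the axioms given there.

For a closed subset $U$ and a sign $\alpha$, let $\Delta_n^\alpha U$ be the set of $n$-dimensional elements of $U$ that are not a face of sign $-\alpha$ of any element of $U$. The boundary $\partial_n^\alpha U$ is the closure of $\Delta_n^\alpha U$ and of the maximal elements of lower dimension. Applied to an element $x$, these symbols refer to its closure, and we omit $n$ when it is $\dim x-1$.

An \emph{atom} is a complex with a greatest element, and \emph{molecules} are obtained from atoms by pasting $\cp{n}$ along $n$-boundaries. We write $O^n$ for the $n$-globe, $I$ for $O^1$, and $U_{n,m}$ for the 2-atom with $n$ input and $m$ output faces. A \emph{map} is a function $f$ with $f(\partial_n^\alpha x)=\partial_n^\alpha f(x)$ for all $x,n,\alpha$. We use the following facts from \cite[Section 1]{Had20} and \cite[Proposition 3.8]{Had21}.
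\begin{enumerate}[label=(C\arabic*)]
\item Each $\partial_n^\alpha x$ is a molecule, and $\partial_m^\beta\partial_n^\alpha x=\partial_m^\beta x$ for $m<n$. If $\dim x>0$, then $\Delta^\alpha x$ is inhabited and its closure is $\partial^\alpha x$.
\item In an $(n+1)$-dimensional molecule, an $n$-dimensional element is an input face of at most one element and an output face of at most one element. On the $(n+1)$-dimensional elements, the relation ``an output face of $y$ is an input face of $y'$\,'' has no cycles.
\item Maps do not increase dimension, and factor as a surjection followed by an inclusion. Every complex is the colimit of its atoms.
\end{enumerate}
\end{dfn}

\begin{dfn}[Schedules]
Let $W$ be a molecule of dimension at most $n+1$. By (C2), it determines an acyclic graph $\Gamma_n(W)$ with open ends. Its \emph{nodes} are the $(n+1)$-dimensional elements, and its \emph{wires} are the $n$-dimensional elements.

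A \emph{schedule} is an ordering $y_1,\ldots,y_r$ of the nodes in which $y$ precedes $y'$ whenever a wire runs from $y$ to $y'$. Its \emph{slices} are
\[
E_0=\Delta_n^-W,\qquad E_i=(E_{i-1}\setminus\Delta^-y_i)\cup\Delta^+y_i.
\]
We have $\Delta^-y_i\subseteq E_{i-1}$ and $E_r=\Delta_n^+W$.
\end{dfn}

Given a map $f$, say that $u$ \emph{survives} if $\dim f(u)=\dim u$. The next lemma uses Steiner's device of passing to chains \cite{Ste04}.

\begin{lem}\label{lem:maps}
Let $f$ be a map of regular directed complexes and $x$ an element of its domain.
\begin{enumerate}[label=(\alph*)]
\item For all $n,\alpha$, the map $f$ is a bijection from the surviving elements of $\Delta_n^\alpha x$ to $\Delta_n^\alpha f(x)$.
\item Let $\dim x=n+2$, and fix a schedule of $\Gamma_n(\partial^\alpha x)$. Its surviving nodes are sent to a schedule of $\Gamma_n(\partial_{n+1}^\alpha f(x))$. The surviving wires of each slice are sent bijectively to the corresponding slice.
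\end{enumerate}
\end{lem}
\begin{proof}
Identify a set of elements with its formal sum. Extend linearly the assignments $dy=\Delta^+y-\Delta^-y$, and $f_*u=f(u)$ if $u$ survives, $f_*u=0$ otherwise. Then (a) says that $f_*\Delta_n^\alpha x=\Delta_n^\alpha f(x)$. We prove this by induction on $n$. For $n=0$ both sides are a single point.

Let $n>0$, let $W$ be a molecule of dimension at most $n$, and let $W_n$ be its set of $n$-dimensional elements. By (C2), $dW_n=\Delta_{n-1}^+W-\Delta_{n-1}^-W$. Moreover, $d$ is injective on the $n$-chains of $W$. Indeed, take the last node in the support of a non-zero chain, for some schedule: nothing cancels its output faces.

The inductive hypothesis gives $df_*=f_*d$ on $n$-chains. Together with (C1), it also gives
\[
df_*\Delta_n^\alpha x=f_*(\Delta_{n-1}^+x-\Delta_{n-1}^-x)=\Delta_{n-1}^+f(x)-\Delta_{n-1}^-f(x)=d\Delta_n^\alpha f(x).
\]
Both $f_*\Delta_n^\alpha x$ and $\Delta_n^\alpha f(x)$ are chains of the molecule $\partial_n^\alpha f(x)$, so they are equal.

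For (b), part (a) identifies the surviving nodes with the nodes of the target graph, and $f_*E_0$ with its first slice. Consider the multisets $f_*E_i$. By (a) applied to $y_i$, a node that does not survive leaves the multiset unchanged. A node that survives removes $\Delta^-f(y_i)$, which must be present, and adds $\Delta^+f(y_i)$. Each wire of the target graph either lies in the first slice or is the output of exactly one node, and not both. So no wire appears twice, and none is consumed before it is produced.
\end{proof}

\begin{dfn}[Normal order]\label{dfn:normal}
In a molecule of dimension at most 2, draw an arrow $x\to y$ when $x\in\Delta^-y$ or $y\in\Delta^+x$. Reachability is a linear order, the \emph{normal order} \cite[Proposition 3.13]{Had21}.

In such a molecule $W$, every slice of $\Gamma_1(W)$ is a directed path of 1-dimensional elements. This holds for $E_0$. If it holds for $E_{i-1}$, then the path $\Delta^-y_i$ is a segment of $E_{i-1}$, and is replaced by a path with the same endpoints. Thus a schedule expresses $W$ as a composite of whiskered atoms.
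\end{dfn}

\subsection{Diagrammatic sets}

\begin{dfn}[Gray and smash products]
A \emph{diagrammatic set} is a presheaf on the category of atoms and maps. Its \emph{cells} are the morphisms $x\colon U\to X$ from atoms. The \emph{dual} $U^\circ$ exchanges input and output faces, and $X^\circ(U)=X(U^\circ)$.

The \emph{Gray product} $U\otimes V$ is the product of posets, with
\begin{equation}\label{eq:faces}
\Delta^\alpha(u\otimes v)=(\Delta^\alpha u\otimes v)\cup(u\otimes\Delta^{\beta}v),\qquad\beta=(-)^{\dim u}\alpha.
\end{equation}
It extends to diagrammatic sets by Day convolution. For pointed $X$ and $Y$, the \emph{smash product} $X\gsm Y$ is obtained from $X\otimes Y$ by collapsing $X\otimes\bullet$ and $\bullet\otimes Y$ to the basepoint $\bullet$.

A cell is \emph{trivial} if it factors through the basepoint, and $X$ is \emph{$k$-tuply monoidal} if all its cells of dimension less than $k$ are trivial. If also $Y$ is $l$-tuply monoidal, then $X\gsm Y$ is $(k+l)$-tuply monoidal. This is because, by (C3), a cell of $X\otimes Y$ factors through some $x\otimes y$ of no greater dimension.
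\end{dfn}

\section{Monoidal theories}\label{sec:theories}

\begin{dfn}[$k$-Theory]
Let $\cat{M}_k$ be the category of small strict monoidal categories if $k=1$, of braided ones if $k=2$, and of symmetric ones if $k\geq3$. Its morphisms preserve the structure strictly. We write $\cdot$ and $\prod$ for the monoidal product, $\eps$ for its unit, and $\sigma_{a,b}$ for the braidings.

A \emph{$k$-theory} is an object of $\cat{M}_k$ whose monoid of objects is free on a set of \emph{sorts}. A morphism of theories must send each sort to a sort or to $\eps$. An isomorphism in $\cat{M}_k$ between theories automatically preserves sorts. We write $\fun{r}T$ for the free prop on a theory $T$; this is $T$ itself if $T$ is a prop.
\end{dfn}

\begin{dfn}[Layered braids]\label{dfn:layered}
Consider a finite family of objects in a braided category, with a linear order $\prec$ on its indices. For two further orders $o$ and $o'$, let $b(o,o')$ be the braid from the product in the order $o$ to the product in the order $o'$ in which a strand always passes over the $\prec$-greater strands. Our convention is that the left strand passes over in $\sigma_{a,b}$.

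This braid is well defined, since the strands can be placed at distinct heights. We have $b(o,o');b(o',o'')=b(o,o'')$, and $b(\prec,o)$ is the positive permutation braid. Layered braids are compatible with juxtaposition and with the deletion of strands. Strands labelled $\eps$ can be deleted without changing the morphism.

For a rectangular array, take $\prec$ to be the row-by-row order. We write $\sigma$ for the layered braid from this order to the column-by-column order, and $\sigma^*$ for its inverse. These are the braids of \cite[\S5.5]{Had21}.
\end{dfn}

\begin{dfn}[Bimodel]
Let $T$ be a $k$-theory, $S$ an $l$-theory, and $M\in\cat{M}_{k+l}$. A \emph{bimodel} $F$ of $(T,S)$ in $M$ consists of
\begin{itemize}
\item a morphism $F(-,c)\colon T\to M$ in $\cat{M}_k$ for each sort $c$ of $S$, and
\item a morphism $F(a,-)\colon S\to M$ in $\cat{M}_l$ for each sort $a$ of $T$.
\end{itemize}
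These must agree on pairs of sorts. For all $\varphi\colon(a_i)_i\to(b_i)_i$ in $T$ and $\psi\colon(c_j)_j\to(d_j)_j$ in $S$, they must satisfy the \emph{interchange equation}
\begin{equation}\label{eq:interchange}
\Big(\prod_iF(a_i,\psi)\Big);\sigma;\Big(\prod_jF(\varphi,d_j)\Big);\sigma^*
=\sigma;\Big(\prod_jF(\varphi,c_j)\Big);\sigma^*;\Big(\prod_iF(b_i,\psi)\Big).
\end{equation}
Rows are indexed by the sorts of $T$ and columns by those of $S$. We let $F(\eps,-)$ and $F(-,\eps)$ be constant at the unit. Then inserting copies of $\eps$ into the four lists does not change the equation.
\end{dfn}

\begin{lem}\label{lem:generators}
It suffices to impose (\ref{eq:interchange}) for $\varphi$ and $\psi$ in sets that generate $T$ in $\cat{M}_k$ and $S$ in $\cat{M}_l$.
\end{lem}
\begin{proof}
For a list $c=(c_j)_j$, put $H_c(\varphi)=\sigma;(\prod_jF(\varphi,c_j));\sigma^*$. Then $H_c$ is a functor. It is strict monoidal: in $H_c(\varphi\cdot\varphi')$, the rows of $\varphi$ pass over those of $\varphi'$ at every crossing between them, so naturality of the braiding separates the two. If $T$ has braidings, then $M$ is symmetric and $H_c$ preserves them.

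For fixed $\psi$, equation (\ref{eq:interchange}) says that the family $\prod_iF(a_i,\psi)$ is natural at $\varphi$, as a transformation from $H_c$ to $H_d$. This family is multiplicative in the list $(a_i)_i$. So the $\varphi$ that satisfy the equation are closed under composites and products, and include identities, braidings, and inverse braidings.

For the other variable, conjugate by $\sigma$ so that the arrays are read by columns. In $\sigma$, later columns always pass over earlier ones, so the same argument applies.
\end{proof}

\begin{dfn}[Tensor product]
Let $T\otimes S$ be the $(k+l)$-theory with a universal bimodel of $(T,S)$. It is presented by a sort $a\otimes c$ for each pair of sorts, a copy of $T$ for each $c$, a copy of $S$ for each $a$, and the equations (\ref{eq:interchange}).

For two pros, this is the tensor product of \cite[\S5.7]{Had21}. For two props, it is the Hackney--Robertson product $\otimes_{\mathbb S}$, as described in [\S5.11, \emph{ibid.}]. By Lemma \ref{lem:generators}, bimodels of $(T,S)$ and of $(\fun{r}T,\fun{r}S)$ in a symmetric category are the same. Therefore
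\begin{equation}\label{eq:reflection}
\fun{r}(T\otimes S)\simeq\fun{r}T\otimes_{\mathbb S}\fun{r}S,
\end{equation}
and the left-hand side is just $T\otimes S$ when $k+l\geq3$.
\end{dfn}

\section{Theories and diagrammatic sets}\label{sec:realisation}

\subsection{Nerves}

\begin{dfn}[Labelling]
Let $M\in\cat{M}_k$. A \emph{$k$-prelabelling} $\lambda$ of a complex in $M$ assigns an object $\lambda(x)$ to each $k$-dimensional element, and a morphism
\[
\lambda(y)\colon\prod_{x\in\Delta^-y}\lambda(x)\to\prod_{x\in\Delta^+y}\lambda(x)
\]
to each $(k+1)$-dimensional element. For $k\leq2$ the products are taken in the normal order. When $M$ is symmetric we treat them as unordered, identifying the different orderings by the symmetry.

Below we assign a \emph{value} $\lambda(W)$ to each molecule $W$ of dimension at most $k+1$. A \emph{$k$-labelling} is a prelabelling with $\lambda(\partial^-z)=\lambda(\partial^+z)$ for all $z$ of dimension $k+2$. We let $\fun{N}_kM(U)$ be the set of $k$-labellings of the atom $U$.

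The \emph{pullback} $f^*\lambda$ along a map $f$ is defined as follows. A $k$-dimensional element $x$ is labelled $\lambda(f(x))$ if it survives, and $\eps$ otherwise. A $(k+1)$-dimensional element $y$ is labelled $\lambda(f(y))$ if it survives, the identity of $\lambda(f(y))$ if $\dim f(y)=k$, and $\id_\eps$ otherwise. By Lemma \ref{lem:maps}(a), these morphisms have the right type, up to the order of the factors.
\end{dfn}

\begin{dfn}[Symmetric values]\label{dfn:symmetric}
Let $M$ be symmetric, and $k\geq1$ arbitrary. Choose a schedule of $\Gamma_k(W)$, and let $\lambda(W)$ be the composite of the morphisms $\lambda(y_i)\cdot\id$ between the products over consecutive slices. This is the usual evaluation of a string diagram \cite{JS91}.

Two schedules differ by exchanges of consecutive nodes with no wire between them, and such steps commute. So the value does not depend on the schedule. It is unchanged if we delete wires labelled $\eps$, and then nodes with no remaining wires that are labelled $\id_\eps$.

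By Lemma \ref{lem:maps}(b), we have $(f^*\lambda)(\partial^\alpha z)=\lambda(\partial_{k+1}^\alpha f(z))$ whenever $\dim z=k+2$. The right-hand side is independent of $\alpha$ if $\lambda$ is a labelling. Hence labellings are stable under pullback, and $\fun{N}_kM$ is a diagrammatic set.
\end{dfn}

\begin{dfn}[Planar values]
Let $k=1$ and $M\in\cat{M}_1$. By \S\ref{dfn:normal}, a schedule expresses $W$ as a composite of whiskered atoms. Let $\lambda(W)$ be the corresponding composite in $M$.

Write $\fun{P}$ for the realisation in bicoloured pros of \cite[Section 4.1]{Had21}. By the description given there, $\fun{N}_1M(U)$ is the set of 2-functors from $\fun{P}U$ to $M$, seen as a 2-category with one object. In particular, values are well defined and $\fun{N}_1M$ is a diagrammatic set.
\end{dfn}

\begin{dfn}[Braided values]\label{dfn:braided}
Let $k=2$ and $M\in\cat{M}_2$, and regard $M$ as a Gray-category with one 0-cell and one 1-cell. The construction of $\fun{G}$ in \cite[Section 4.2]{Had21} identifies the functors $\fun{G}U\to M$ with the 2-labellings of $U$, where values are computed as follows.

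Decompose $W=W_1\cp{2}\cdots\cp{2}W_r$ so that $W_i$ has a single 3-dimensional element $y_i$. Then $y_1,\ldots,y_r$ is a schedule of $\Gamma_2(W)$. Its slices are the sets of 2-dimensional elements of the 2-molecules $\partial^\pm W_i$. For each $i$, one chooses schedules of the graphs $\Gamma_1(\partial^-W_i)$ and $\Gamma_1(\partial^+W_i)$, called \emph{1-orders}, of the form
\[
(L,\Delta^-y_i,R)\qquad\text{and}\qquad(L,\Delta^+y_i,R).
\]
The lists $L$ and $R$ are the same in both, and the faces of $y_i$ are in normal order. The $i$-th \emph{step} is $\id_L\cdot\lambda(y_i)\cdot\id_R$.

The value $\lambda(W)$ is the composite of the steps, beginning and ending in the normal order. Each change of order is made by the layered braid for the normal order of the 2-molecule in which it occurs. Indeed, the interchangers of [Proposition 4.13, \emph{ibid.}] lead out of the normal order by creating one inversion at a time, so they compose to the positive permutation braid. The value is independent of all choices by [\S4.16--4.17, \emph{ibid.}].

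If a map fails to preserve the normal order on the surviving faces of $y$, the pulled-back label of $y$ includes the layered braids that restore it. This correction will not arise in our computations. When $M$ is symmetric, all braids become permutations. So in that case both the planar and the braided values agree with those of \S\ref{dfn:symmetric}.
\end{dfn}

\subsection{Realisations}

\begin{prop}\label{prop:realisation}
Let $X$ be $k$-tuply monoidal. There is a $k$-theory $\fun{R}_kX$, functorial in $X$, with
\[
\Hom_{\cat{M}_k}(\fun{R}_kX,M)\simeq\Hom(X,\fun{N}_kM)
\]
naturally in $X$ and $M$. Moreover, $\fun{R}_1X\simeq\fun{P}X$ and $\fun{U}_3\fun{R}_2X\simeq\fun{G}X$.
\end{prop}
\begin{proof}
Take the set of $k$-cells of $X$ and adjoin an element $\eps$. For each surjection $p\colon U'\to U$ with $\dim U'=k$ and each cell $x\colon U\to X$, identify $p;x$ with $x$ if $\dim U=k$, and with $\eps$ if $\dim U<k$. The classes other than that of $\eps$ are the sorts.

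Take a generating morphism for each $(k+1)$-cell, from the product of its input faces to the product of its output faces. For $k\geq3$, choose any ordering of the faces. Every cell of $X$ now has a tautological prelabelling. We impose two kinds of equations:
\begin{itemize}
\item for each surjection $p$ from a $(k+1)$-atom, the generator $p;x$ equals the label given by pullback along $p$;
\item the two boundaries of each $(k+2)$-cell have the same value.
\end{itemize}
Let $\fun{R}_kX$ be the resulting theory. A morphism $X\to\fun{N}_kM$ is determined by the labels of the greatest elements of cells, since it commutes with inclusions. By (C3), these labels are subject to exactly the identifications and equations above. This proves the universal property. Morphisms of $k$-tuply monoidal sets send sorts to sorts or to $\eps$.

Now let $X$ be doubly monoidal and $C$ a Gray-category. A functor $\fun{G}X\to C$ is a compatible family of functors $\fun{G}U\to C$, indexed by the cells of $X$. These send all 0-cells to one object $c$, and all 1-cells to its identity. So they form a morphism $X\to\fun{N}_2M_c$, where $M_c$ is the braided category of endomorphisms of $\id_c$. Functors $\fun{U}_3\fun{R}_2X\to C$ have the same description. The argument for $\fun{P}$ is the same with 2-categories, and an isomorphism of the underlying 2-categories preserves sorts.
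\end{proof}

\section{The smash product}\label{sec:smash}

\subsection{Labellings of Gray products}

\begin{dfn}
Fix $k,l\geq1$, a category $M\in\cat{M}_{k+l}$, and atoms $U,V$. Faces of elements of $V$ will always be taken in $V$, rather than in its dual.

Call $u\otimes v\in U\otimes V^{\circ k}$ \emph{essential} if $\dim u\geq k$ and $\dim v\geq l$. The inessential elements form a closed subset. A $(k+l)$-prelabelling is \emph{reduced} if all its labels on this subset are $\eps$ or $\id_\eps$. Reduced prelabellings are stable under pullback along maps $f\otimes g^{\circ k}$.

By (\ref{eq:faces}), the essential faces of sign $\alpha$ of an essential element $u\otimes v$ are
\begin{equation}\label{eq:essential}
\begin{aligned}
&\Delta^\alpha u\otimes v&&\text{if }\dim u>k,\ \dim v=l,\\
&u\otimes\Delta^\alpha v&&\text{if }\dim u=k,\ \dim v>l,\\
&(\Delta^\alpha u\otimes v)\cup(u\otimes\Delta^{-\alpha}v)\quad&&\text{if }\dim u=k+1,\ \dim v=l+1.
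\end{aligned}
\end{equation}
The dual $V^{\circ k}$ is what makes the second line independent of $k$.
\end{dfn}

\begin{lem}\label{lem:product}
A reduced prelabelling $\lambda$ of $U\otimes V^{\circ k}$ restricts to a $k$-prelabelling $\lambda(-\otimes v)$ of $U$ for each $v$ of dimension $l$, and to an $l$-prelabelling $\lambda(u\otimes-)$ of $V$ for each $u$ of dimension $k$. These restrictions commute with pullbacks in $U$ and in $V$, respectively. Moreover, $\lambda$ is a labelling if and only if
\begin{enumerate}[label=(\alph*)]
\item all these restrictions are labellings, and
\item equation (\ref{eq:interchange}) holds, with $F(u,v)=\lambda(u\otimes v)$, for all $\varphi\in U$ of dimension $k+1$ and $\psi\in V$ of dimension $l+1$.
\end{enumerate}
\end{lem}
\begin{proof}
The equation at an inessential element reads $\id_\eps=\id_\eps$. An essential element of dimension $k+l+2$ has bidimension $(k+2,l)$, $(k,l+2)$, or $(k+1,l+1)$. We show that the first two kinds give (a) and the third gives (b). We list the input and output faces of $\varphi$ as $(a_i)_{i=1}^n$ and $(b_i)_{i=1}^m$, and those of $\psi$ as $(c_j)_{j=1}^p$ and $(d_j)_{j=1}^q$.

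\smallskip
\emph{The case $k+l\geq3$.} Here $M$ is symmetric. The claims about restrictions follow from (\ref{eq:essential}), and we may delete all inessential wires and nodes when computing values.

Let $\dim z=k+2$ and $\dim v=l$. What remains of $\Gamma_{k+l}(\partial^\alpha(z\otimes v))$ is $\Gamma_k(\partial^\alpha z)$. So the equation at $z\otimes v$ is the equation at $z$ for $\lambda(-\otimes v)$. The other variable is treated in the same way.

The nodes of $\partial^-(\varphi\otimes\psi)$ are the $a_i\otimes\psi$ and the $\varphi\otimes d_j$. The former send the wires $a_i\otimes c_j$ to the wires $a_i\otimes d_j$, and the latter send these to the wires $b_i\otimes d_j$. The value is thus the left-hand side of (\ref{eq:interchange}). Likewise, $\partial^+(\varphi\otimes\psi)$ consists of the $\varphi\otimes c_j$ followed by the $b_i\otimes\psi$, and gives the right-hand side.

\smallskip
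\emph{The case $k=l=1$.} We must now keep track of braids. Let $e\in U$ and $c\in V$ be 1-dimensional, and $w\in U$ be 0-dimensional. In $U\otimes V^\circ$,
\[
\Delta^\alpha(e\otimes c)=\{\partial^\alpha e\otimes c,\ e\otimes\partial^\alpha c\},\qquad
\Delta^\alpha(w\otimes c)=\{w\otimes\partial^{-\alpha}c\}.
\]
Given directed paths $(e_i)_i$ in $U$ and $(c_j)_{j=1}^p$ in $V$, call the array $(e_i\otimes c_j)$ a \emph{rectangle}. In any 2-molecule that contains a rectangle, the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item In every 1-order, $e_i\otimes c_j$ precedes $e_{i+1}\otimes c_j$ and $e_i\otimes c_{j+1}$.
\item The normal order restricts to the row-by-row order.
\end{enumerate}
For (R1), an output face of the first element is an input face of each of the others. For (R2), it remains to compare the end of one row with the start of the next. With $w=\partial^+e_i$, there is a path of arrows
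\[
e_i\otimes c_p\to w\otimes c_p\to w\otimes\partial^-c_p\to w\otimes c_{p-1}\to\cdots\to w\otimes c_1\to e_{i+1}\otimes c_1.
\]

The essential input faces of an essential 3-dimensional element form a single row or column, and so do its essential output faces. By (R2), they are in path order. Maps preserve the order of the surviving elements of a path. Hence the restrictions of $\lambda$ are well typed, and commute with pullbacks without any correction. From now on we delete inessential strands.

Let $\dim z=3$ and $\dim c=1$. A schedule of $\Gamma_2(\partial^\alpha(z\otimes c))$ restricts to a schedule of $\Gamma_1(\partial^\alpha z)$. The essential part of each slice is $E\otimes c$, where $E$ is a slice of the latter. By \S\ref{dfn:normal}, $E$ is a path, so by (R1) all 1-orders agree on $E\otimes c$. No braids occur, and the value is the planar value of $\partial^\alpha z$. The same argument, with a row in place of a column, applies in the other variable.

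Finally, consider $\varphi\otimes\psi$, with the faces of $\varphi$ and $\psi$ in path order. By (\ref{eq:faces}), there are wires from $a_i\otimes\psi$ to $a_{i+1}\otimes\psi$, from $a_i\otimes\psi$ to $\varphi\otimes d_j$, and from $\varphi\otimes d_j$ to $\varphi\otimes d_{j-1}$. The output boundary is similar. So the only schedules of the input and output boundaries are, respectively,
\begin{align*}
&a_1\otimes\psi,\ldots,a_n\otimes\psi,\ \varphi\otimes d_q,\ldots,\varphi\otimes d_1,\\
&\varphi\otimes c_p,\ldots,\varphi\otimes c_1,\ b_1\otimes\psi,\ldots,b_m\otimes\psi.
\end{align*}
Call the nodes involving $\psi$ \emph{row steps}, and the others \emph{column steps}.

At the row step with index $t$, the idle strands form two rectangles, possibly empty: the rows $L$ of index less than $t$, and the rows $R$ of index greater than $t$. Moreover, $L$ forms a rectangle with the outputs of the step, and $R$ forms one with its inputs. By (R1), in the 1-orders used for this step, $L$ comes before the faces and $R$ after them. The same conclusion holds at a column step, where $L$ consists of the earlier columns and extends the inputs, while $R$ consists of the later columns and extends the outputs.

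Since layered braids compose, we may pass through any reference orders between steps. We read the slices on both sides of a row step by rows, and those on both sides of a column step by columns. The braid from the reference order to the chosen 1-order is then the product of a braid on $L$, the identity on the faces, and a braid on $R$.

By (R2), the normal order on $L$ is the same before and after the step. So the braid on $L$ is undone after the step, and so is the braid on $R$. Between reference orders, the step is therefore just $\id\cdot\lambda(y)\cdot\id$.

The only braids left are those that enter and leave the sequence of column steps. At those two points the slice is a rectangle, so by (R2) they are $\sigma$ and $\sigma^*$. The two values are the two sides of (\ref{eq:interchange}).
\end{proof}

\subsection{Comparison of the constructions}

\begin{thm}\label{thm:main}
Let $k,l\geq1$. For every $k$-tuply monoidal diagrammatic set $X$ and every $l$-tuply monoidal diagrammatic set $Y$, there is an isomorphism of $(k+l)$-theories
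\[
\fun{R}_{k+l}(X\gsm Y^{\circ k})\simeq\fun{R}_kX\otimes\fun{R}_lY,
\]
natural in $X$ and $Y$, which sends each generator $x\otimes y$ to the generator of the same name.
\end{thm}
\begin{proof}
Let $M\in\cat{M}_{k+l}$. By Day convolution, a morphism $X\otimes Y^{\circ k}\to\fun{N}_{k+l}M$ is a family of labellings $\lambda_{x,y}$ of $U\otimes V^{\circ k}$, natural in the cells $x\colon U\to X$ and $y\colon V\to Y$. It factors through the smash product if and only if $\lambda_{x,y}$ is trivial whenever $x$ or $y$ is trivial. Cells of $X$ below dimension $k$ and of $Y$ below dimension $l$ are trivial. So this condition holds if and only if every $\lambda_{x,y}$ is reduced.

A family of reduced prelabellings that is natural with respect to inclusions is the same as a choice of labels for the greatest elements. These are
\begin{itemize}
\item objects $F(x,y)$, for pairs of cells of dimensions $(k,l)$, and
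\item morphisms $F(x,y)$, for pairs of dimensions $(k+1,l)$ and $(k,l+1)$, with the types given by (\ref{eq:essential}).
\end{itemize}

Consider naturality with respect to a surjection $p\colon U'\to U$ in the first variable. It only has content in these three bidimensions. When $\dim U'=k$, it says that $F(p;x,-)$ equals $F(x,-)$ if $\dim U=k$, and is trivial otherwise. In other words, $F(x,-)$ depends only on the class of $x$ among the sorts of $\fun{R}_kX$, and is trivial on the class of $\eps$. When $\dim U'=k+1$, it says that $F(-,y)$ is compatible with pullback along $p$, for each $l$-cell $y$. The second variable is analogous.

By Lemma \ref{lem:product}, a natural family of reduced labellings thus consists of
\begin{itemize}
\item a morphism $F(-,c)\colon X\to\fun{N}_kM$ for each sort $c$ of $\fun{R}_lY$, and
\item a morphism $F(a,-)\colon Y\to\fun{N}_lM$ for each sort $a$ of $\fun{R}_kX$,
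\end{itemize}
which agree on pairs of sorts, and satisfy (\ref{eq:interchange}) for all $(k+1)$-cells of $X$ and $(l+1)$-cells of $Y$. These cells generate $\fun{R}_kX$ and $\fun{R}_lY$. By Proposition \ref{prop:realisation} and Lemma \ref{lem:generators}, such data are exactly the bimodels of $(\fun{R}_kX,\fun{R}_lY)$ in $M$.

The two theories in the statement therefore represent the same functor on $\cat{M}_{k+l}$. The resulting isomorphism acts on generators as stated, and so is natural.
\end{proof}

\begin{cor}
Let $X_1,\ldots,X_m$ be monoidal diagrammatic sets. Then
\[
\fun{G}(X_1\gsm X_2^\circ)\simeq\fun{U}_3(\fun{P}X_1\otimes\fun{P}X_2),
\]
and for $m\geq3$,
\[
\fun{R}_m\big(X_1\gsm X_2^\circ\gsm X_3\gsm\cdots\gsm X_m^{\circ(m-1)}\big)\simeq\fun{rP}X_1\otimes_{\mathbb S}\cdots\otimes_{\mathbb S}\fun{rP}X_m.
\]
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} with Proposition \ref{prop:realisation}. For the second statement, use (\ref{eq:reflection}) and induction on $m$.
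\end{proof}

\begin{rmk}\label{rmk:nerve}
The nerve $\fun{N}$ of pros is full and faithful, and right adjoint to $\fun{P}$ \cite[Proposition 4.6]{Had21}. Hence $\fun{R}_1\fun{N}T\simeq T$, and we recover (\ref{eq:old}).
\end{rmk}

\subsection{Presenting every theory}

To apply Theorem \ref{thm:main} to arbitrary probs and props, we need to present them. The one obstacle is to make a given operation equal to a structural braiding. We force this with a single instance of the interchange equation.

\begin{dfn}[Spheres]
Let $S^j$ be the globe $O^j$ with its boundary collapsed to a point. It is $j$-tuply monoidal and isomorphic to its dual. A morphism $S^j\to\fun{N}_jM$ is an object of $M$, so $\fun{R}_jS^j$ is free on one sort. By Lemma \ref{lem:generators} and Theorem \ref{thm:main}, if $X$ is $k$-tuply monoidal, then $\fun{R}_{k+j}(X\gsm S^j)$ is the free $(k+j)$-theory on $\fun{R}_kX$.
\end{dfn}

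\begin{thm}\label{thm:section}
For each $k\geq1$, there is a functor $\fun{D}_k$ from $k$-theories to $k$-tuply monoidal diagrammatic sets with $\fun{R}_k\fun{D}_k\simeq\id$.
\end{thm}
\begin{proof}
Put $\fun{D}_1=\fun{N}$. Let $T$ be a prob, let $\fun{N}T$ be the nerve of its underlying pro, and put $Z=\fun{N}T\gsm S^1$. By Remark \ref{rmk:nerve}, morphisms $Z\to\fun{N}_2M$ are strict monoidal functors $F\colon T\to M$, not necessarily braided. We attach 4-cells to $Z$ that force $F$ to be braided.

Let $U=U_{2,2}$, with inputs $a_1,a_2$ and outputs $b_1,b_2$. Let $V=U_{2,1}$, with inputs $c_1,c_2$ and output $d$. Let $\pi_j\colon V\to I$ be the surjection that collapses the input other than $c_j$. Write $s\colon I\to S^1$ for the quotient, and $s_j$ for the cell $\pi_j^\circ;s$ of shape $V^\circ$, where we identify $I^\circ$ with $I$.

Let each of $x$ and $y$ be a sort of $T$ or $\eps$. The nerve $\fun{N}T$ has three cells of shape $U$,
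\[
\tau\colon(x,y)\Rightarrow(y,x),\qquad\iota_1\colon(\eps,y)\Rightarrow(y,\eps),\qquad\iota_2\colon(x,\eps)\Rightarrow(\eps,x),
\]
given by the morphisms $\sigma_{x,y}$, $\id_y$, and $\id_x$ of $T$. Define a morphism from the boundary of $U\otimes V^\circ$ to $Z$ by
\begin{gather*}
U\otimes c_j\mapsto\iota_j\otimes s,\qquad U\otimes d\mapsto\tau\otimes s,\\
a_1\otimes V^\circ,\ b_2\otimes V^\circ\mapsto x\otimes s_2,\qquad a_2\otimes V^\circ,\ b_1\otimes V^\circ\mapsto y\otimes s_1.
\end{gather*}
These assignments agree on overlaps. Inessential elements go to trivial cells. With rows $a_1,a_2,b_1,b_2$ and columns $c_1,c_2,d$, both prescriptions send the essential 2-dimensional elements to
\[
\begin{pmatrix}\eps&x&x\\y&\eps&y\\y&\eps&y\\\eps&x&x\end{pmatrix}\otimes s.
\]
Let $\fun{D}_2T$ be obtained from $Z$ by attaching a copy of $U\otimes V^\circ$ along this morphism for each pair $(x,y)$. It is doubly monoidal and functorial in $T$.

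A morphism $Z\to\fun{N}_2M$ extends over the cell for $(x,y)$ in at most one way. By Lemma \ref{lem:product}, it extends if and only if (\ref{eq:interchange}) holds for the induced labels. The left-hand side is $F(\sigma_{x,y})$, because the row steps are identities and a single column needs no reordering.

On the right-hand side, all steps are identities. The first braid crosses $Fx$, in position $(1,2)$, over $Fy$, in position $(2,1)$. The second braid is trivial, since the two strands now lie on the diagonal. So the equation is
\[
F(\sigma_{x,y})=\sigma_{Fx,Fy}.
\]
Braidings between sorts determine all braidings. Hence morphisms $\fun{D}_2T\to\fun{N}_2M$ are the braided functors $T\to M$, and $\fun{R}_2\fun{D}_2T\simeq T$ naturally.

For $k\geq3$ and a prop $T$, put $\fun{D}_kT=\fun{D}_2T\gsm S^{k-2}$. Its realisation is the free prop on the underlying prob of $T$, which is $T$.
\end{proof}

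\begin{cor}
For every $k$-theory $T$ and $l$-theory $S$, naturally in both,
\[
T\otimes S\simeq\fun{R}_{k+l}\big(\fun{D}_kT\gsm(\fun{D}_lS)^{\circ k}\big).
\]
In particular, $T\otimes_{\mathbb S}S\simeq\fun{R}_4(\fun{D}_2T\gsm\fun{D}_2S)$ for all props $T$ and $S$.
\end{cor}

\section{Higher-dimensional cells}\label{sec:higher}

\subsection{The untruncated comparison}

\begin{dfn}[Higher categories]
Let $\ocat$ be the $\infty$-category of $(\infty,\infty)$-categories, with inductive equivalences. It is presentable and cartesian closed, and contains Joyal's 1-category $\Theta$ as a dense full subcategory. We write $-^\circ$ for the duality that reverses cells in all dimensions, and $K_+$ for $K$ with a basepoint adjoined. We use the following results.
\begin{enumerate}[label=(H\arabic*)]
\item The Gray product, with the signs of (\ref{eq:faces}), is a biclosed monoidal structure on $\ocat$ whose unit is the point. The $(\infty,n)$-categories form an exponential ideal \cite{Cam23}. The Gray product induces a biclosed smash product on $\ocat_*$, for which $(-)_+$ is monoidal \cite{Mas26,JFR25}.
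\item Let $\Mon$ denote monoid objects, seen as simplicial objects, and let $\Mon^k$ be its $k$-th iterate applied to $\ocat$. By additivity, $\Mon^k$ consists of the $\mathbb{E}_k$-monoidal $(\infty,\infty)$-categories \cite[Theorem 5.1.2.2]{Lur17}. Let $\Omega C$ be the monoid of endomorphisms of the basepoint of $C$. The iterate $\Omega^k\colon\ocat_*\to\Mon^k$ has a fully faithful left adjoint $\fun{B}^k$ \cite[Section 6.3]{GH15}.
\item Let $S^1=\fun{B}\mathbb{N}$, and let $\mathrm{Free}\,K=\coprod_nK^{\times n}$ be the free monoid on $K$. There are natural equivalences
\[
K_+\gsm S^1\simeq\fun{B}\,\mathrm{Free}\,K\simeq S^1\gsm(K^\circ)_+.
\]
See \cite[Lemma 2.5.1 and Chapter 3]{Mas26}, where the Gray product is written in the opposite order.
\end{enumerate}
For pointed $X$, we write $C\mapsto C^X$ for the right adjoint of $-\gsm X$, and $C\mapsto{}^XC$ for that of $X\gsm-$. For unpointed $K$, we write $C\mapsto C^K$ for the right adjoint of $-\otimes K$. If $C$ is pointed, then $C^K\simeq C^{K_+}$. These functors preserve products, as does $-^\circ$, so they act levelwise on monoid objects.
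\end{dfn}

\begin{dfn}[Derived tensor product]
For $A,M\in\Mon^k$, the $(\infty,\infty)$-category $[A,M]_k$ of \emph{models of $A$ in $M$} is defined by
\[
\Map(K,[A,M]_k)\simeq\Map_{\Mon^k}(A,M^K).
\]
The functor $[A,-]_k$ is accessible and preserves limits. Applied levelwise, it gives a functor $\Mon^{k+l}\to\Mon^l$, which has a left adjoint $A\boxtimes-$. Thus, for $A'\in\Mon^l$ and $M\in\Mon^{k+l}$,
\[
\Map_{\Mon^{k+l}}(A\boxtimes A',M)\simeq\Map_{\Mon^l}(A',[A,M]_k).
\]
\end{dfn}

\begin{lem}\label{lem:loops}
For pointed $C$ and $X$, and unpointed $K$, there are natural equivalences of monoid objects
\[
\Omega({}^XC)\simeq{}^X(\Omega C),\qquad\Omega(C^K)\simeq(\Omega C)^{K^\circ}.
\]
\end{lem}
\begin{proof}
Let $S^{[n]}$ be the ordinal $[n]$ with its objects collapsed to a point. It is a wedge of $n$ copies of $S^1$, and is cosimplicial in $[n]$. Let $F^{[n]}(K)$ corepresent the functor $C\mapsto\Map(K,(\Omega C)_n)$ on $\ocat_*$. We claim that there are natural equivalences of \emph{cosimplicial} objects
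\begin{equation}\label{eq:cosimplicial}
K_+\gsm S^{[\bullet]}\simeq F^{[\bullet]}(K)\simeq S^{[\bullet]}\gsm(K^\circ)_+.
\end{equation}

Let $E_n\colon\ocat\to\ocat_*$ send $K$ to $\fun{B}\,\mathrm{Free}$ of the sum of $n$ copies of $K$. By (H3), all three terms of (\ref{eq:cosimplicial}) are equivalent to $E_n$ in degree $n$. When $K$ is the point, all three are the cosimplicial object $S^{[\bullet]}$, because the product in $\Omega C$ is composition in $C$. It therefore suffices to show that evaluation at the point is fully faithful on the functors $E_n$.

Since $E_m$ is a coproduct of copies of $E_1$, we need only compute $\Nat(E_1,E_n)$. Let $\imath$ be the inclusion of $\Theta$, and let $w$ range over the words in $n$ letters. By (H2) and density,
\[
\Nat(E_1,E_n)\simeq\Nat(\id,\Omega E_n)\simeq\Nat\Big(\imath,\coprod_w\imath^{\times|w|}\Big)\simeq\coprod_w\Nat(\imath,\imath)^{\times|w|}.
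\]
The last step holds because $\Theta$ is connected, and so is each of its objects.

Now $\Nat(\imath,\imath)$ is the set of natural endomorphisms of the identity of $\Theta$. By induction on dimension, such an endomorphism fixes the boundary of each globe, hence the globe. It therefore fixes every cell of every object, and is the identity. So $\Nat(E_1,E_n)$ is the set of words, which is $\Map_*(S^1,E_n(\mathrm{pt}))$. This proves the claim.

The first equivalence in (\ref{eq:cosimplicial}) gives $(\Omega C)_\bullet\simeq C^{S^{[\bullet]}}$. Associativity of the smash product gives $({}^XC)^{S^{[\bullet]}}\simeq{}^X(C^{S^{[\bullet]}})$, which is the first assertion. For the second, apply (\ref{eq:cosimplicial}) to $K^\circ$:
\[
(C^K)^{S^{[\bullet]}}\simeq C^{S^{[\bullet]}\gsm K_+}\simeq C^{(K^\circ)_+\gsm S^{[\bullet]}}\simeq(C^{S^{[\bullet]}})^{K^\circ}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:infty}
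Let $k,l\geq1$. For all $A\in\Mon^k$ and $A'\in\Mon^l$, there is a natural equivalence
\[
\fun{B}^kA\gsm\fun{B}^l(A'^{\,\circ k})\simeq\fun{B}^{k+l}(A\boxtimes A').
\]
In particular, $A\boxtimes A'$ is the $(k+l)$-fold loop object of the left-hand side.
\end{thm}
\begin{proof}
Put $X=\fun{B}^kA$. Let $D$ be pointed and $K$ unpointed. Applying the second equivalence of Lemma \ref{lem:loops} $k$ times,
\begin{align*}
\Map(K,{}^XD)&\simeq\Map_*(X,D^K)\simeq\Map_{\Mon^k}(A,\Omega^k(D^K))\\
&\simeq\Map_{\Mon^k}\big(A,(\Omega^kD)^{K^{\circ k}}\big)\simeq\Map(K^{\circ k},[A,\Omega^kD]_k).
\end{align*}
Hence ${}^XD\simeq[A,\Omega^kD]_k^{\circ k}$, naturally in $D$. Now let $C$ be pointed. We apply the first equivalence of the lemma $l$ times, and then the formula just proved to each level of $\Omega^lC$:
\begin{align*}
\Map_*\big(X\gsm\fun{B}^l(A'^{\,\circ k}),C\big)
&\simeq\Map_{\Mon^l}\big(A'^{\,\circ k},\Omega^l({}^XC)\big)\\
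&\simeq\Map_{\Mon^l}\big(A'^{\,\circ k},{}^X(\Omega^lC)\big)\\
&\simeq\Map_{\Mon^l}\big(A',[A,\Omega^{k+l}C]_k\big)\\
&\simeq\Map_*\big(\fun{B}^{k+l}(A\boxtimes A'),C\big).
\end{align*}
The equivalence follows from the Yoneda lemma. The last assertion holds because $\fun{B}^{k+l}$ is fully faithful.
\end{proof}

\begin{cor}
Let $A$ and $A'$ be $(\infty,1)$-categories that are $\mathbb{E}_k$-monoidal and $\mathbb{E}_l$-monoidal, respectively. Let $C$ be a pointed $(\infty,k+l+1)$-category. Then pointed functors $\fun{B}^kA\gsm\fun{B}^l(A'^{\,\circ k})\to C$ are classified by the space of $\mathbb{E}_l$-monoidal functors
\[
A'\to\mathrm{Fun}_{\mathbb{E}_k}(A,\Omega^{k+l}C),
\]
whose target is the usual $(\infty,1)$-category of $\mathbb{E}_k$-monoidal functors.
\end{cor}
\begin{proof}
Let $L$ be the localisation onto $(\infty,1)$-categories. It suffices to show that $M^K\simeq\mathrm{Fun}(LK,M)$ naturally, for every $(\infty,1)$-category $M$. Equivalently, the projections must induce an equivalence $L(K'\otimes K)\simeq LK'\times LK$.

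By (H1), we may take $K$ and $K'$ to be $(\infty,1)$-categories. Both sides preserve colimits in each variable, so we may take both to be the arrow. The claim is then that inverting the 2-cell of the lax square gives the commutative square. This holds because its only non-trivial hom-category is an arrow, whose groupoid completion is contractible.
\end{proof}

\begin{exm}
Let $k=l=1$, let $A$ be the theory of monoids, and let $A'$ be its opposite. The smash product is the smash square of the walking monad. It classifies coalgebras in algebras in $\Omega^2C$, that is, bialgebras, as in \cite{JFR25}.
\end{exm}

\subsection{The failure of coherence}

\begin{dfn}[Loops and their counts]
We return to diagrammatic sets. A \emph{diagrammatic complex} is built by attaching generating cells in order of dimension. The smash product of two pointed complexes is a complex, generated by the basepoint and the products of the other generators \cite[Proposition 6.3 and Remark 6.4]{Had21}.

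Let $Z$ be a doubly monoidal complex. Its generating 2-cells and 3-cells freely generate a prob. Each generating 4-cell is a rewrite rule on the morphisms of this prob, and the quotient by the rules is $\fun{R}_2Z$.

A \emph{loop} is a closed zigzag of rewrites in context. Its \emph{count} is the formal sum of the rules used, with a negative sign for those used backwards. The \emph{boundary} of a generating 5-cell is the signed sum of the generating 4-cells among its faces.

In a coherent presentation, every loop can be assembled from 5-cells in context and from structural loops; see \cite{ABG23} for this notion in the setting of polygraphs. The structural loops cancel a step against its reverse or exchange independent steps, so they have count zero. The conjecture in \cite{Had21} leaves the definition of coherence open, and we use only the following necessary condition.
\begin{quote}
$(*)$\quad The count of every loop is an integer combination of boundaries of generating 5-cells.
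\end{quote}
\end{dfn}

\begin{thm}\label{thm:incoherent}
There is a monoidal complex $X$ with no generators above dimension 2 such that $X\gsm X^\circ$ fails $(*)$. Moreover, discarding any of the generating 4-cells of $X\gsm X^\circ$ changes the presented theory.
\end{thm}
\begin{proof}
Let $X$ have one sort $1$ and two generating 2-cells, a constant $e\colon\eps\Rightarrow1$ and a unary operation $f\colon1\Rightarrow1$. The complex $X\gsm X^\circ$ has one sort and four operations. We write $e,f$ for $e\otimes1,f\otimes1$, and $e',f'$ for $1\otimes e,1\otimes f$. By Lemma \ref{lem:product}, its four rules are
\begin{align*}
e\otimes e&\colon\ e\to e',&e\otimes f&\colon\ e\to e;f',\\
f\otimes e&\colon\ e';f\to e',&f\otimes f&\colon\ f';f\to f;f'.
\end{align*}
It has no generating 5-cells. Consider the loop
\[
e;f';f\ \to\ e;f;f'\ \to\ e';f;f'\ \to\ e';f'\ \leftarrow\ e;f'\ \leftarrow\ e\ \to\ e'\ \leftarrow\ e';f\ \leftarrow\ e;f\ \to\ e;f';f.
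\]
The first step uses $f\otimes f$. Each of the other three rules is used equally often in the two directions. The count is therefore $f\otimes f\neq0$, and $(*)$ fails.

Each rule is independent of the other three, as the following models on the set $\{0,1,2\}$ show.
\begin{itemize}
\item For $e\otimes e$, take $f=f'=\id$ and $e\neq e'$.
\item For $e\otimes f$, take $e=e'=0$, $f=\id$, and $f'$ constant at $1$. For $f\otimes e$, exchange $f$ and $f'$.
\item For $f\otimes f$, take $e=e'=0$ and two non-commuting functions that fix $0$.\qedhere
\end{itemize}
\end{proof}

\begin{comm}
The presentation $X$ has no rewrite rules, so it is convergent and coherent for trivial reasons. Its smash square is not coherent, and no coherent presentation can be extracted from it by discarding redundant rules. The next example shows that excluding constants does not rescue the conjecture.
\end{comm}

\begin{exm}
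Let $X$ have four sorts $a,a',b,b'$, operations $g,g'\colon a\to a'$ and $h,h'\colon b\to b'$, and one rule $\rho\colon g'\cdot h'\to g\cdot h$. Pad both sides of $\rho$ with a unit, so that they become composable diagrams. The rule terminates and has no overlaps with itself. Let $Y$ be free on one sort and one unary operation $f$.

In $X\gsm Y^\circ$, write $f$ for its copy on any sort. There is a loop
\[
(f;g')\cdot h'\ \to\ (f;g)\cdot h\ \to\ (g;f)\cdot h\ \leftarrow\ (g';f)\cdot h'\ \leftarrow\ (f;g')\cdot h'.
\]
The two uses of $\rho$ cancel, so its count is $(g-g')\otimes f$. The only generating 5-cell is $\rho\otimes f$. By (\ref{eq:faces}), its boundary is $\pm(g+h-g'-h')\otimes f$. So $(*)$ fails again.
\end{exm}

\end{document}
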